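\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Arc}{\mathbf{Arc}}
\newcommand{\First}{\mathbf{First}}
\newcommand{\Last}{\mathbf{Last}}
\newcommand{\uP}{\underline{P}}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title[Averages of set partition statistics by counting words]
{Averages of set partition statistics\\ by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
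Chern, Diaconis, Kane and Rhoades proved that a pattern statistic, summed over the set
partitions of $[n]$, is a linear combination of shifted Bell numbers with polynomial
coefficients, and they bounded the shifts and the degrees. This note gives a short counting
proof. The sum is expressed through the number of words of a simple kind, and three
bijections evaluate that number. The proof uses no generating functions and no asymptotics.
It improves the degree bounds for negative shifts, and it gives the sharp range of $n$,
correcting the original statement for small $n$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Pi(n)$ for the collection of set partitions of $[n]=\{1,\dots,n\}$ and
$B_n=|\Pi(n)|$ for the Bell number. The total of a natural statistic over $\Pi(n)$ can often
be written in terms of Bell numbers. Two examples from the super-character theory of
unitriangular groups are the dimension exponent $d(\lambda)$ and the number of crossings
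$cr_2(\lambda)$:
\begin{align}
\sum_{\lambda\in\Pi(n)} d(\lambda)&=(n+4)B_{n+1}-2B_{n+2},\label{eqn:dim}\\
\sum_{\lambda\in\Pi(n)} cr_2(\lambda)&=
\tfrac14\bigl((2n+1)B_n+(2n+9)B_{n+1}-5B_{n+2}\bigr).\label{eqn:cr}
\end{align}
Chern, Diaconis, Kane and Rhoades \cite{CDKR} showed that such a formula exists for every
statistic that counts occurrences of patterns with polynomial weights. They also bounded the
shifts and the degrees that can appear, so that finitely many coefficients determine the
formula. Their proof evaluates a nested sum by induction, passes to Bell numbers through
exponential generating functions, and appeals to saddle-point asymptotics for the bounds.

The proof given here only counts. A partition with a chosen occurrence of a pattern is
written as a word, cut into segments by slashes. A polynomial weight just adds more slashes.
A slash between two different alphabets can be erased by turning it into a letter, and when
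all the alphabets agree the slashes contribute a binomial coefficient. The bounds follow by
counting slashes.

Section \ref{sec:results} sets up notation and states the theorem. Section
\ref{sec:background} describes earlier work and what is borrowed from it. The proofs are in
Section \ref{sec:proofs}; the main theorem needs only Sections \ref{sec:words} and
\ref{sec:main}. Section \ref{sec:examples} derives \eqref{eqn:dim} and \eqref{eqn:cr} by hand.

\section{Statement of the main results}\label{sec:results}

For a set partition $\lambda$, let $\First(\lambda)$ be the set of block minima and
$\Last(\lambda)$ the set of block maxima. Let $\Arc(\lambda)$ consist of the pairs $(x,y)$,
$x<y$, of successive elements of a block. The first definition is that of \cite{CDKR}.

\begin{definition}\label{def:pattern}\
\begin{enumerate}
\item[$(i)$] A \emph{pattern} $\uP=(P,\bF,\bL,\bA,\bC)$ of \emph{length} $k$ consists of
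$P\in\Pi(k)$, sets $\bF,\bL\subseteq[k]$ and sets $\bA,\bC\subseteq[k]\times[k]$.

\item[$(ii)$] A tuple $s=(x_1,\dots,x_k)\in[n]^k$ is an \emph{occurrence} of $\uP$ in
$\lambda\in\Pi(n)$ when
\begin{enumerate}
\item[(1)] $x_1<\dots<x_k$;
\item[(2)] $x_i,x_j$ share a block of $\lambda$ exactly when $i,j$ share a block of $P$;
\item[(3)] $x_j\in\First(\lambda)$ for all $j\in\bF$;
\item[(4)] $x_j\in\Last(\lambda)$ for all $j\in\bL$;
\item[(5)] $(x_i,x_j)\in\Arc(\lambda)$ for all $(i,j)\in\bA$;
\item[(6)] $|x_i-x_j|=1$ for all $(i,j)\in\bC$.
\end{enumerate}

\item[$(iii)$] For $Q\in\Z[y_1,\dots,y_k,m]$, the \emph{simple statistic} $f_{\uP,Q}$ sends
$\lambda\in\Pi(n)$ to the sum of $Q(s):=Q(x_1,\dots,x_k,n)$ over the occurrences $s$ of $\uP$
in $\lambda$. Its \emph{degree} is $k+\deg Q$.

\item[$(iv)$] The \emph{statistics} are the elements of the $\Q$-span of the simple
statistics. The \emph{degree} of a statistic is the least $N$ for which it lies in the span
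of simple statistics of degree at most $N$.
\end{enumerate}
\end{definition}

\noindent{\bf Examples.} Sets that are not mentioned are empty.
\begin{enumerate}
\item \underline{Blocks of size $t$}: Their number $X_t$ is given by the one-block partition
$P$ of $[t]$, with $\bF=\{1\}$, $\bL=\{t\}$, $\bA=\Arc(P)$ and $Q=1$.
\item \underline{Dimension exponent}: The statistic
$d(\lambda)=\sum_{(x,y)\in\Arc(\lambda)}(y-x-1)$ is given by $P=12$, $\bA=\{(1,2)\}$ and
$Q=y_2-y_1-1$.
\item \underline{Crossings}: The statistic $cr_2$ is given by $P=13|24$,
$\bA=\{(1,3),(2,4)\}$ and $Q=1$.
\end{enumerate}

\begin{definition}
Put $x_0=0$ and $x_{k+1}=n+1$. For $0\le i\le k$, \emph{gap $i$} of $s$ is the set of
integers strictly between $x_i$ and $x_{i+1}$. Gap $i$ is \emph{closed} if $\bC$ contains
$(i,i+1)$ or $(i+1,i)$, and \emph{open} otherwise. A statistic has \emph{parameters}
$(N,k,c)$ if it is a linear combination of simple statistics, each with degree at most $N$,
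length at most $k$, and at most $c$ closed gaps.
\end{definition}

Gaps $0$ and $k$ are always open. So a statistic of degree $N$ has parameters $(N,k,c)$ for
some $k\le N$ and some $c\le\max(k-1,0)$.

Statistics are closed under products \cite[Theorem 2.2]{CDKR}. This is not needed for the
main theorem, but it shows that the main theorem covers all moments.

\begin{theorem}\label{thm:product}
If $f_1$ and $f_2$ have parameters $(N_1,k_1,c_1)$ and $(N_2,k_2,c_2)$, then $f_1f_2$ is a
statistic with parameters $(N_1+N_2,\,k_1+k_2,\,c_1+c_2)$.
\end{theorem}

A sum $\sum_h R_h(n)B_{n+h}$ with finitely many terms and $R_h\in\Q[x]$ is called a
\emph{shifted Bell polynomial}. Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $f$ be a statistic with parameters $(N,k,c)$. There are polynomials
$R_{-k},\dots,R_N\in\Q[x]$ such that
$$
M(f;n):=\sum_{\lambda\in\Pi(n)}f(\lambda)=\sum_{h=-k}^{N}R_h(n)B_{n+h}
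\qquad\text{for all } n\ge c .
$$
Moreover,
\begin{enumerate}
\item $\deg R_h\le\min(N,\,N-h)$;
\item $R_h(n)=0$ if $n\ge c$ and $n+h<0$, so Bell numbers of negative index do not
contribute.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 2.4 of \cite{CDKR} has the same shifts $-k\le h\le N$. It bounds the degree of the
coefficient of $B_{n+N-j}$ by $j$ for $j\le N$ and by $j-1$ for $j>N$. Part (1) gives
$\min(N,j)$, which implies both bounds and is stronger for $j>N+1$.
\end{remark}

In \cite{CDKR} the formula is asserted for all $n\ge1$. Theorem \ref{thm:main} gives this
when $c\le 1$, and it always covers $n\ge k-1$. The assertion for all $n\geq 1$ is false in
general, as the case $c=2$ of the next result shows.

\begin{proposition}\label{prop:range}
For every $c\ge1$ there is a statistic $f$ with parameters $(c+1,c+1,c)$ such that any
shifted Bell polynomial equal to $M(f;n)$ for all large $n$ differs from $M(f;n)$ at each of
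$n=0,\dots,c-1$. This holds whatever values are assigned to Bell numbers of negative index.
\end{proposition}

\section{Set Partitions, Words and $r$-Bell Numbers}\label{sec:background}

\subsection{Averages of pattern statistics}
Kasraoui \cite{kasraoui} found exact averages for a number of set partition statistics,
including \eqref{eqn:cr}. The general theorem is due to \cite{CDKR}, and I know of no other
proof of it in the literature. The method of \cite{CDKR} was adapted to perfect matchings by
Khare, Lorentz and Yan \cite{KLY}, and to permutations by Dimitrov and Khare \cite{DK}. The
formula in \cite{DK} also carries a lower bound on $n$. For the related central limit
theorems see \cite{CDKR2} and F\'eray \cite{feray}.

Two steps below come from \cite[Section 6]{CDKR}: labelling each element of a gap by the
block of the pattern that it joins, and contracting the closed gaps. The proof of Theorem
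\ref{thm:product} is a condensed form of the merging argument given there. What is new is
the treatment of the weight as extra slashes, together with the erasure of slashes. With
these, Lemma \ref{lem:words} below replaces Lemmas 6.1 and 6.2 of \cite{CDKR} and the
asymptotic argument for the bounds. The further refinements of the lower shift for $d$ and
$cr_2$ in \cite[Section 3]{CDKR} are not treated here.

\subsection{Classical recurrences}
The numbers $W(b;p)$ of the next section are the $r$-Bell numbers (with $r=b$) of Carlitz
\cite{carlitz} and Mez\H{o} \cite{mezo}, and their recurrence \eqref{eqn:one} is in
\cite{mezo}. Identity \eqref{eqn:erase} is a counting version of Newton's recurrence for
divided differences; see de Boor \cite{deboor}. Both are proved below.

\section{Proofs of Theorems \ref{thm:product} and \ref{thm:main} and Proposition
\ref{prop:range}}\label{sec:proofs}

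\subsection{Counting words}\label{sec:words}
Let $\bb=(b_0,\dots,b_r)$ be a list of nonnegative integers. A \emph{word of type $\bb$} is a
string
$$w_0\,/\,w_1\,/\cdots/\,w_r$$
together with a set partition of the stars in it. Here the \emph{segment} $w_i$ is any string,
possibly empty, made of stars $*$ and letters $1,\dots,b_i$. Let $W(\bb;p)$ be the number of
words of type $\bb$ with $p$ symbols, the $r$ slashes included.

\begin{lemma}\label{lem:words}
If $b_0,\dots,b_r\le\ell$, there are rational numbers $\gamma_{u,v}$ such that for all
$p\ge0$
$$W(\bb;p)=\sum_{u=0}^{r}\sum_{v=0}^{\ell}\gamma_{u,v}\binom pu B_{p-u+v},$$
where terms with $u>p$ are zero.
\end{lemma}

\begin{proof}
\emph{One segment.} Clearly $W(0;p)=B_p$. A word of type $(b)$ and length $p+1$ begins with
one of $b$ letters or with a star. Delete this first symbol and, if it is a star, change the
other stars of its block to the letter $b+1$. In each case the operation is reversible, so
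\begin{equation}\label{eqn:one}
W(b;p+1)=b\,W(b;p)+W(b+1;p).
\end{equation}
By induction on $b$, $W(b;p)$ is a linear combination of $B_p,\dots,B_{p+b}$ with constant
coefficients.

\emph{Equal alphabets.} If $b_0=\dots=b_r=b$, the slashes may stand anywhere. Hence
\begin{equation}\label{eqn:equal}
W(\bb;p)=\binom pr W(b;p-r),
\end{equation}
which has the required form.

\emph{Unequal alphabets.} Otherwise $b_{j-1}\ne b_j$ for some $j$. Write $\bb^{(i)}$ for
$\bb$ with its entry in position $i$ removed. Then
\begin{equation}\label{eqn:erase}
(b_{j-1}-b_j)\,W(\bb;p)=W(\bb^{(j)};p)-W(\bb^{(j-1)};p).
\end{equation}
To see this when $b_{j-1}>b_j$, call the letters $b_j+1,\dots,b_{j-1}$ \emph{large}. Replace
the slash between $w_{j-1}$ and $w_j$ by a large letter, leaving the stars and their partition
alone. The result is a word of type $\bb^{(j)}$ whose merged segment contains a large letter.
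Each such word arises exactly once, because the new letter is the last large letter of that
segment. The remaining words of type $\bb^{(j)}$ are the words of type $\bb^{(j-1)}$. This
proves \eqref{eqn:erase}; the case $b_{j-1}<b_j$ is its mirror image. Both types on the right
have $r-1$ slashes, so induction on $r$ finishes the proof.
\end{proof}

\subsection{From patterns to words}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conclusions are linear in $f$ and only weaken as the parameters grow. So take
$f=f_{\uP,Q}$, where $\uP$ has length $k$ and exactly $c$ closed gaps, and $N=k+\deg Q$. Let
$\ell\le k$ be the number of blocks of $P$. If $\uP$ never occurs then $f=0$. Otherwise any
one occurrence shows that
\begin{equation}\label{eqn:consistent}
\bF\subseteq\First(P),\qquad \bL\subseteq\Last(P),\qquad \bA\subseteq\Arc(P),
\end{equation}
and that $|i-j|=1$ for all $(i,j)\in\bC$. Condition (6) of Definition \ref{def:pattern} then
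says exactly that the closed gaps are empty.

\emph{The occurrences.} Say that a block $\beta$ of $P$ is \emph{excluded} from gap $i$ if it
contains some $j\in\bF$ with $j>i$, some $j\in\bL$ with $j\le i$, or both ends of some
$(j,j')\in\bA$ with $j\le i<j'$. For each $i$, number the blocks that are not excluded from
gap $i$ by $1,\dots,a_i$; thus $a_i\le\ell$. Given conditions (1) and (2), each $\beta$
corresponds to the block of $\lambda$ containing $\{x_j:j\in\beta\}$. By
\eqref{eqn:consistent}, conditions (3)--(5) say exactly that, for every $\beta$, this block
avoids the gaps from which $\beta$ is excluded.

Now let $s$ be an occurrence in $\lambda\in\Pi(n)$. For each element of gap $i$, write the
number of the block of $P$ corresponding to its block, or a star if its block misses $s$.
Partition the stars as $\lambda$ does. This is a bijection from the pairs $(\lambda,s)$ to
the following data: for each open gap $i$ a string $\omega_i$ in $*,1,\dots,a_i$, the total
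length being $n-k$, and a set partition of all the stars. Indeed, the lengths of the strings
recover $s$, and the remaining data recover $\lambda$.

\emph{The weight.} Let $g_i$ be the size of gap $i$. Since $x_j=j+g_0+\dots+g_{j-1}$ and
$n=k+g_0+\dots+g_k$, the weight $Q(s)$ is a fixed polynomial of degree at most $\deg Q$ in
the sizes of the open gaps. It is therefore a rational linear combination of products
$$\prod_{i\text{ open}}\binom{g_i+e_i}{e_i},\qquad e:=\sum_{i\text{ open}} e_i\le\deg Q,$$
and it suffices to sum one such product over the pairs $(\lambda,s)$. The product counts the
ways to insert $e_i$ slashes into each $\omega_i$. Insert them, and join the $k-c+1$ strings
in order with $k-c$ further slashes. Since the $e_i$ are fixed, this produces exactly once
each word of length $n-c+e$ and type $\bb$, where $\bb$ lists $a_i$ with multiplicity $e_i+1$
for each open gap $i$ in turn. Hence
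\begin{equation}\label{eqn:key}
\sum_{(\lambda,s)}\ \prod_{i\text{ open}}\binom{g_i+e_i}{e_i}=W(\bb;\,n-c+e),
\end{equation}
and the number of slashes is $r=k-c+e\le N$.

\emph{The bounds.} For $n\ge c$, Lemma \ref{lem:words} writes \eqref{eqn:key} as a fixed
linear combination of the terms
$$\binom{n-c+e}{u}B_{n+h},\qquad h=r-k-u+v,\quad 0\le u\le r,\quad 0\le v\le\ell\le k.$$
The binomial coefficient is a polynomial in $n$ of degree $u$, and
$$h\ge-k,\qquad u\le r\le N,\qquad u+h\le r\le N.$$
This gives the range of shifts and part (1). If $n+h<0$ then $0\le n-c+e<u$, so the binomial
coefficient vanishes. This gives part (2).
\end{proof}

\begin{remark}
For a simple statistic the last step gives more: $u\le N-c$ and $u+h\le \ell+\deg Q-c$. In
particular, the upper shift is controlled by the number of blocks of the pattern.
\end{remark}

\subsection{Products and the range of $n$}

\begin{proof}[Proof of Theorem \ref{thm:product}]
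By bilinearity take $f_1,f_2$ simple, with patterns of lengths $k_1,k_2$ and weights
$Q_1,Q_2$. Then $f_1f_2$ sums $Q_1(s_1)Q_2(s_2)$ over pairs of occurrences. Let $s$ list the
union of $s_1$ and $s_2$ in increasing order. Sort the pairs by the length $k'\le k_1+k_2$ of
$s$, the increasing maps $[k_1]\to[k']$ and $[k_2]\to[k']$ that locate $s_1$ and $s_2$ in
$s$, and the partition $P\in\Pi(k')$ that $\lambda$ induces on $s$. Only finitely many classes
arise. The pairs in one class correspond to the occurrences $s$ of a single pattern: its
partition is $P$, and each of its sets $\bF,\bL,\bA,\bC$ is the union of the images of the
two corresponding sets. Every closed gap of this pattern is the image of a closed gap, so
there are at most $c_1+c_2$. On this class $Q_1(s_1)Q_2(s_2)$ is a polynomial in $s$ and $n$
of degree at most $\deg Q_1+\deg Q_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:range}]
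Let $f$ be the sum of $f_{\uP,1}$ over all $P\in\Pi(c+1)$, with $\bF,\bL,\bA$ empty and
$\bC=\{(1,2),\dots,(c,c+1)\}$. Then $f$ counts the intervals of $c+1$ integers in $[n]$, so
$$M(f;n)=\max(n-c,0)\,B_n .$$
This agrees with $(n-c)B_n$ for $n\ge c$ and differs from it for $0\le n<c$.

It remains to see that the values of a shifted Bell polynomial for large $n$ determine its
coefficients. If they did not, the Bell numbers would eventually satisfy a nontrivial linear
recurrence with polynomial coefficients. Then $\sum_n B_nx^n$ would satisfy a nontrivial
linear differential equation over $\mathbb C(x)$. But Klazar \cite{klazar} proved that this
series satisfies no algebraic differential equation over $\mathbb C(x)$.
\end{proof}

\section{Examples}\label{sec:examples}

The proof also computes the formulae. Fix $p$ and abbreviate $W(b_0,\dots,b_r;p)$ to
$[b_0\cdots b_r]$. By \eqref{eqn:one} and \eqref{eqn:equal},
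\begin{align*}
[0]&=B_p, & [1]&=B_{p+1}, & [2]&=B_{p+2}-B_{p+1},\\
[00]&=pB_{p-1}, & [11]&=pB_p, & [22]&=p(B_{p+1}-B_p).
\end{align*}

\begin{enumerate}
\item \underline{Blocks of size $t$}: The one block of the pattern is excluded from every
gap. So the type is $(0,\dots,0)$ with $t$ slashes, and $M(X_t;n)=\binom nt B_{n-t}$. Here
$N=k=t$, so the bounds $h\ge-k$ and $\deg R_h\le N$ are attained.

\item \underline{Dimension exponent}: Here $(a_0,a_1,a_2)=(1,0,1)$ and the weight is
$g_1=\binom{g_1+1}{1}-1$. Thus
$$M(d;n)=W(1,0,0,1;\,n+1)-W(1,0,1;\,n).$$
Erasing slashes with \eqref{eqn:erase} gives
$$[101]=[11]-[1]+[0],\qquad [1001]=[11]-2[1]+2[0]+[00],$$
and substitution gives \eqref{eqn:dim}.

\item \underline{Crossings}: The type is $(2,1,0,1,2)$. For instance, in
$\lambda=1269|35|48|7$ the crossing $s=(2,4,6,8)$ becomes the word
$1\,/\,{*}\,/\,{*}\,/\,{*}\,/\,1$, with the first two stars in one block and the third alone.
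Erasing slashes gives
$$[21012]=\tfrac12[22]-\tfrac54[2]+[11]+[1]+\tfrac14[0],$$
and at $p=n$ this is Kasraoui's formula \eqref{eqn:cr}.
\end{enumerate}

\end{document}
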